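# The Morse index of asymptotic n-body motions at the spectral threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Morse index of a colliding or parabolic solution of the $n$-body problem is known to be finite when its limiting central configuration lies strictly above a spectral threshold, and infinite strictly below it. We treat the threshold itself. For total collisions, partial collisions and expanding motions we compute the truncated index up to a bounded error. This gives a necessary and sufficient condition for finiteness and extends the Morse–Maslov index theorem beyond the Fredholm range. We exclude only limits that are both resonant and at least doubly degenerate, which never occur for three bodies or for four bodies in the plane. At the threshold, non-degenerate limits always give a finite index. In contrast, we construct Newtonian four-body solutions at the threshold whose index is infinite.

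## 1. Introduction

Critical points of the action of a weakly singular system may contain collisions, and sequences of critical points may escape to infinity. A Morse theory for such systems has to account for the index carried by these singular ends. We study this question for

$$U(q)=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|^{\alpha}},\qquad \alpha\in(0,2),$$

on the space $\mathcal X=\{q\in(\mathbb R^d)^n:\sum m_iq_i=0\}$, with $d\ge2$. Gradients and Hessians refer to the mass scalar product, so Newton's equations read $\ddot q=\nabla U(q)$.

Put $p=2/(2+\alpha)$. Let $\beta(t)=T-t$ if $T<\infty$, and $\beta(t)=1+t$ if $T=\infty$.

**Definition 1.1.** A collision-free solution $q:[0,T)\to\mathcal X$ is an *asymptotic solution* (a.s.) if the bodies can be partitioned into clusters so that, as $t\to T$:

1. for $i\ne j$ in the same cluster, $\beta^{-p}(q_i-q_j)$ has a non-zero limit;
2. for $i,j$ in different clusters, $|q_i-q_j|\ge c$ if $T<\infty$ and $|q_i-q_j|\ge ct$ if $T=\infty$, for some $c>0$.

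With one cluster these are the total collision and parabolic motions studied by Barutello, Hu, Portaluri and Terracini [BHPT]. For $\alpha=1$, every solution ending in a total or partial collision is an a.s., by the Sundman–Sperling estimates and the convergence theorem of Wang and Yu [WY, Theorem 1.5]. The definition also covers hyperbolic motions, and hyperbolic–parabolic motions whose rescaled clusters converge.

Each cluster $\mathcal C$ with at least two bodies has its own potential $U_{\mathcal C}$ and a limiting normalised central configuration $s_{\mathcal C}$. Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues at $s_{\mathcal C}$ of the Hessian of $U_{\mathcal C}$ restricted to the inertia ellipsoid. The [BS]-condition is

$$\mu_1>-\frac{(2-\alpha)^2}{8}\,U_{\mathcal C}(s_{\mathcal C}).\tag{1.1}$$

Barutello and Secchi [BS] showed that the opposite strict inequality makes the index of a total collision infinite. For one cluster, [BHPT] proves that (1.1) is equivalent to the Fredholm property of the index form, and that it makes the Morse index finite and equal to a Maslov index.

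For $\alpha=1$, Hu, Ou and Yu [HOY] proved that below the threshold the truncated index is asymptotic to a multiple of $|\log\beta|$. They also computed the index of homothetic motions, including at the threshold (see also [OP]). Hu, Portaluri and Wu developed an index theory for singular Sturm–Liouville systems [HPW1]. They then extended the strict dichotomy and the growth law, with error $o(|\log\beta|)$, to Newtonian partial collisions [HPW2, Theorem A]. That work, the closest to ours, leaves equality in (1.1) unclassified. It gives one five-body orbit at equality with zero local index, and shows that infinite index is possible for abstract scalar operators.

We call $s_{\mathcal C}$ *resonant* if some $\mu_j$ equals the right-hand side of (1.1). Its *corank* is the number of vanishing $\mu_j$ minus the dimension of the orbit $SO(d)s_{\mathcal C}$.

**Definition 1.2.** An a.s. is *tame* if each cluster with at least two bodies satisfies at least one of the following:

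- (a) $s_{\mathcal C}$ is not resonant;
- (b) $s_{\mathcal C}$ has corank at most one;
- (c) its limits in Definition 1.1 are attained with error $O(e^{-\delta|\log\beta|})$ for some $\delta>0$.

Condition (1.1) implies (a). Tameness is automatic when the clusters have at most three bodies, or at most four if $d=2$ (Lemma 2.1).

Our main result, Theorem 4.1, states that the Morse index of a tame a.s. on $[0,t]$ equals

$$\frac1\pi\int^t\operatorname{tr}\Big[D^2U(q)+\frac1{4\beta^2}+\frac1{4\beta^2\log^2\beta}\Big]_-^{1/2}dt+O(1),$$

where $[\,\cdot\,]_-\ge0$ is the negative part. The index on $[0,T)$ is finite **if and only if**

$$\lim_{t\to T}\ \log^2\!\beta\,\Big(\beta^2\lambda_{\min}\big(D^2U(q)\big)+\frac14\Big)\ge-\frac14 .$$

Whenever it is finite, it equals a Maslov index. For limits of corank zero the criterion is simply (1.1) with $\ge$ in place of $>$ (Corollary 4.2). In particular this settles the threshold for three bodies.

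The simple criterion fails for four bodies. Theorem 5.1 gives Newtonian solutions, one colliding and one parabolic, with equality in (1.1) and with index growing like $|\log\beta|^{1/2}$. The zero-energy homothetic motions with the same limits have index zero. Hence **the limiting central configuration does not determine whether the index is finite**.

For solutions that are not tame we do not obtain a complete criterion. There we prove the index formula with error $O(|\log\beta|^{2/3})$, together with a test involving third derivatives (Proposition 4.4).

Several tools are borrowed. Centre manifolds and the Łojasiewicz inequality were applied to collisions by Moeckel and Montgomery [MM], and the Lyapunov function in Lemma 2.3 is that of Haraux and Jendoubi [HJ]. The constant $-1/4$ is Kneser's, and the logarithmic term above is Langer's correction. For principal solutions and matrix Prüfer angles see [Har, Atk].

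The following symbols are used throughout.

- $N=\dim\mathcal X$, $\ \kappa=2p-1>0$, $\ \lambda=p(1-p)$.
- $\epsilon=-1$ if $T<\infty$, and $\epsilon=1$ if $T=\infty$.
- $\tau=\epsilon\log\beta\in[\tau_0,\infty)$, and $'=d/d\tau$.
- $C$ and $\delta$ are positive constants that may change from line to line.
- $f\simeq g$ means $f-g=O(e^{-\delta\tau})$.
- $\Phi(B)=\frac1\pi\operatorname{tr}[B]_-^{1/2}$ for a symmetric matrix $B$.

Section 2 describes how the clusters approach their limits. Section 3 introduces the two indices, and Section 4 proves the Index Theorem. Section 5 contains the examples, and Appendix A the oscillation theory.

## 2. Variational setting and self-similar variables

We first write the second variation in the time $\tau$, and then study the convergence of its coefficients.

### 2.1. The second variation

The second variation of the action is $\int|\dot\xi|^2+D^2U(q)[\xi,\xi]\,dt$. For compactly supported $\xi=\beta^{1/2}\eta$ it becomes

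$$\mathcal Q(\eta)=\int|\eta'|^2+\langle A\eta,\eta\rangle\,d\tau,\qquad A(\tau)=\tfrac14+\beta^2D^2U(q).\tag{2.1}$$

Split $\mathcal X$ orthogonally into the space of cluster barycentres and the internal spaces $\mathcal X_{\mathcal C}$. Write the $\mathcal X_{\mathcal C}$-component of $q$ as $\beta^px_{\mathcal C}(\tau)$. Interactions between clusters contribute $O(\beta^2)$ to $A$ if $T<\infty$, and $O(\beta^{-\alpha})$ if $T=\infty$. Hence

$$A\simeq\tfrac14I\oplus\bigoplus_{\mathcal C}\big(\tfrac14+D^2U_{\mathcal C}(x_{\mathcal C})\big).\tag{2.2}$$

Fix a cluster, write $x=x_{\mathcal C}$, and let $x_0$ be its limit. Newton's equations give

$$x''+\epsilon\kappa x'=\nabla W(x)+f,\qquad W=U_{\mathcal C}+\tfrac\lambda2|x|^2.\tag{2.3}$$

Here $f$ is $O(\beta^{2-p})$ or $O(\beta^{1-p-\alpha})$ in the two cases, so $f\simeq0$.

The right-hand side of (2.3) is bounded, so $x'(\tau+s)=e^{-\epsilon\kappa s}x'(\tau)+O(1)$ for $s\in[0,1]$. Integrating in $s$ shows that $x'$ is bounded, and hence so is $x''$. Since $x$ converges, $x'\to0$. Integrating (2.3) over $[\tau,\tau+1]$ now gives $\nabla W(x_0)=0$.

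The corresponding block of $A_\infty=\lim A$ is $D^2W(x_0)+\kappa^2/4$. By homogeneity, $x_0$ is an eigenvector of $D^2W(x_0)$ with eigenvalue $(\alpha+2)\lambda>0$. The remaining eigenvalues of the block are

$$\frac{2}{(2+\alpha)^2}\Big(\frac{\mu_j}{U_{\mathcal C}(s_{\mathcal C})}+\frac{(2-\alpha)^2}{8}\Big).\tag{2.4}$$

Thus (1.1) says that the block is positive definite, and resonance says that it is singular.

At a configuration with mutual distances $r_{ij}$ and unit edge vectors $e_{ij}$ we have $D^2U=(\alpha+2)K-L$, where

$$K[\xi]=\alpha\sum_{i<j}\frac{m_im_j}{r_{ij}^{\alpha+2}}\big(e_{ij}\cdot(\xi_i-\xi_j)\big)^2,\qquad L[\xi]=\alpha\sum_{i<j}\frac{m_im_j}{r_{ij}^{\alpha+2}}|\xi_i-\xi_j|^2 .$$

The operator $L$ acts in the same way on each Cartesian component, and $Lx_0=\lambda x_0$.

**Lemma 2.1.** *Central configurations of two or three bodies have corank zero. If $d=2$, a resonant central configuration of four bodies has corank at most one.*

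*Proof.* For two bodies or a triangle, the Cartesian components of $x_0$ span all centred scalar vectors, so $L=\lambda$. Then $D^2W=(\alpha+2)K$, whose kernel consists of the infinitesimal rotations.

For a collinear triple, $D^2W$ is positive along the line and equals $\lambda-L$ in each transverse direction. Here $L\neq\lambda$, since otherwise the three distances would be equal. Each transverse direction therefore contributes just one null vector, which is a rotation.

Let $d=2$, and let $J$ be the rotation by $\pi/2$. Since $K[\xi]+K[J\xi]=L[\xi]$,

$$D^2W[\xi]+D^2W[J\xi]=2\lambda|\xi|^2+\alpha L[\xi]>0\qquad(\xi\ne0).$$

So the non-positive spectral space $V$ of $D^2W$ satisfies $V\cap JV=0$, and $\dim V\le3$ for four bodies. It contains the rotation and, under resonance, an eigenvector with eigenvalue $-\kappa^2/4$. At most one dimension remains. ∎

### 2.2. The approach to the limiting configuration

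Write (2.3) with $f=0$ as $Z'=F(Z)$, where $Z=(x,x')$. Each eigenvalue $w$ of $D^2W(x_0)$ gives the exponents $z$ with $z^2+\epsilon\kappa z=w$. So the linearisation at $(x_0,0)$ is the direct sum of a hyperbolic map and the zero map on $\ker D^2W(x_0)\times0$.

**Lemma 2.2.** *Let $F$ be a smooth vector field with $F(0)=0$, whose linearisation is the direct sum of a zero map and a hyperbolic map. Fix a local centre manifold of class $C^k$, $k\ge2$. If $Z\to0$ and $Z'\simeq F(Z)$, then $Z\simeq\bar Z$ for an orbit $\bar Z$ of $F$ on that manifold.*

*Proof.* Take coordinates $(a,b)$ in which the manifold is $\{b=0\}$. Then $b'\simeq(H+o(1))b$ with $H$ hyperbolic. This linear system has an exponential dichotomy on a half-line [Cop]. As $b$ is bounded, $b\simeq0$.

Hence $a'=F_c(a)+f_1$, where $f_1=O(e^{-\delta\tau})$ and $DF_c(0)=0$. On a sufficiently late half-line, the map

$$w\mapsto-\int_\tau^\infty\big(F_c(a+w)-F_c(a)-f_1\big)\,d\sigma$$

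is a contraction of a ball for the norm $\sup e^{\delta\tau}|w|$. Its fixed point gives the orbit $(a+w,0)$. ∎

Thus $x\simeq\bar x$, where $\bar x$ solves (2.3) with $f=0$.

**Lemma 2.3.** *The derivatives $\bar x'$ and $\bar x''$ are integrable and tend to zero. Moreover $|\bar x-x_0|\le C\tau^{-\delta_0}$ for some $\delta_0>0$.*

*Proof.* Put $\varphi=|\bar x'|+|\nabla W(\bar x)|$ and

$$E=\epsilon\big(\tfrac12|\bar x'|^2-W(\bar x)+W(x_0)\big)-a\langle\nabla W(\bar x),\bar x'\rangle .$$

For small $a>0$,

$$E'=-\kappa|\bar x'|^2-a\big(|\nabla W|^2-\epsilon\kappa\langle\nabla W,\bar x'\rangle+D^2W[\bar x']\big)\le-\varphi^2/C .$$

Since $E\to0$, either $\bar x$ is constant or $E>0$. In the second case, the Łojasiewicz inequality $|W-W(x_0)|^\theta\le C|\nabla W|$, with $\theta\in(\frac12,1)$, gives $E^\theta\le C\varphi$. Therefore $-(E^{1-\theta})'\ge\varphi/C$ and $E'\le-E^{2\theta}/C$. It follows that

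$$\int_\tau^\infty\varphi\le CE^{1-\theta}\le C\tau^{-(1-\theta)/(2\theta-1)}.$$

Finally, $|\bar x''|\le C\varphi$. ∎

**Lemma 2.4.** *If the corank is zero, then $x\simeq x_0$. If it is one, then either $x\simeq x_0$, or there are an integer $\ell\ge1$ and a $C^{3\ell}$ curve $\Gamma$ such that $x\simeq\Gamma(u(\tau))$, where $u>0$ and, for some $a>0$,*

$$u'=-au^{\ell+1}(1+O(u)),\qquad u''=O(u^{2\ell+1}),\qquad u=(a\ell\tau)^{-1/\ell}\big(1+O(\tau^{-\delta})\big).\tag{2.5}$$

*Proof.* We first remove the rotations. Let $\mathfrak m\subset\mathfrak{so}(d)$ be a complement of the isotropy algebra of $x_0$. Put $\mathcal N=(\mathfrak mx_0)^\perp$ and $\mathcal S=(x_0+\mathcal N)\times\mathcal X_{\mathcal C}$.

For $Z=(y,y_1)\in\mathcal S$ near $(x_0,0)$ there is a unique $\xi(Z)\in\mathfrak m$ with $y_1-\xi y\in\mathcal N$. The analytic field $F_{\mathcal S}(Z)=F(Z)-\xi(Z)Z$ is tangent to $\mathcal S$. Its linearisation is the map induced by $DF$ on the quotient by $\mathfrak mx_0\times0$. So the dimension of its centre space is the corank.

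By equivariance, for large $\tau$ we can write

$$(\bar x,\bar x')=gZ,\qquad Z'=F_{\mathcal S}(Z),\qquad g'=g\,\xi(Z),\qquad g\in SO(d).$$

The orbit $Z$ stays in the slice and converges, because $|y_1|=|\bar x'|$ and

$$|y-x_0|=\operatorname{dist}\big(\bar x,SO(d)x_0\big)\le C\tau^{-\delta_0}.$$

Apply Lemma 2.2 to $F_{\mathcal S}$ with $k>3/\delta_0+2$. Suppose the resulting orbit is the rest point, as it must be in corank zero. Then $\xi\simeq0$, so $g$ converges exponentially and $x\simeq x_0$.

Otherwise, let $u$ be a linear coordinate on the one-dimensional centre manifold, oriented so that $u>0$. Then $u'=Y(u)$, $y\simeq\hat y(u)$ and $y'\simeq\hat y_u(u)u'$, with $Y$ and $\hat y$ of class $C^k$. Also $u\le C\tau^{-\delta_0}$.

A bound $|Y|\le Cu^{j+1}$ forces $u\ge\tau^{-1/j}/C$, and hence $j\le1/\delta_0$. So $Y$ vanishes to some finite order $\ell+1$ with $1\le\ell\le1/\delta_0$. This gives the first two relations in (2.5). The third follows by integrating $(u^{-\ell})'=a\ell(1+O(u))$.

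It remains to restore the rotation. For $\zeta\in\mathfrak{so}(d)$, the angular momentum $\langle\bar x',\zeta\bar x\rangle$ is a constant multiple of $e^{-\epsilon\kappa\tau}$ and tends to zero. Hence $\langle y'+\xi y,\zeta y\rangle\simeq0$ for all $\zeta\in\mathfrak m$. Solving for $\xi$ gives $\xi\simeq\hat\xi(u)u'$, with $\hat\xi\in C^{k-1}$.

Let $h(u)$ solve $h_u=h\hat\xi$ with $h(0)=I$. Then $(gh^{-1})'\simeq0$, so $g\simeq g_\infty h(u)$ for a constant $g_\infty$. We take $\Gamma=g_\infty h\hat y$. ∎

## 3. Spectral index and geometrical index

In Subsection 3.1 we reduce the index form to elementary blocks. In Subsection 3.2 we construct a substitute for the stable space, which is no longer adequate at the threshold.

### 3.1. The spectral index

**Definition 3.1.** Let $\iota(\tau)$ be the index of $\mathcal Q$ on $W_0^{1,2}([\tau_0,\tau],\mathcal X)$. The *spectral index* of $q$ is $\iota_{\rm spec}(q)=\lim_{\tau\to\infty}\iota(\tau)\in\mathbb N\cup\{\infty\}$.

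This is the Morse index of the action, as in [HOY, HPW2]. The authors of [BHPT] use a regularised functional, and observe that the two indices differ by at most one.

**Definition 3.2.** A *block* consists of a function $\omega=\tau^{-\gamma}$, a $C^1$ symmetric matrix $B(\tau)$ and a continuous function $\varrho\ge0$, of one of two types:

- (I) $0\le\gamma<1$, the limit $B(\infty)$ is definite, $B'$ and $\varrho$ are integrable, and $\varrho/\omega\to0$;
- (II) $\gamma=1$, $B$ is a real constant, and $\varrho=O(\tau^{-1-\delta})$.

Its *comparison forms* are

$$\mathcal Q^\pm(\zeta)=\int|\zeta'|^2+\omega^2\langle B\zeta,\zeta\rangle\pm\varrho\big(\omega^{-1}|\zeta'|^2+\omega|\zeta|^2\big)\,d\tau .$$

**Proposition 3.3.** *Let $q$ be tame. On a late half-line there are a path $R(\tau)$ of orthogonal matrices and blocks $(\omega_j,B_j,\varrho_j)$ such that*

$$R^TAR=\bigoplus_j\omega_j^2B_j+O(\tau^{-2-\delta}),\tag{3.1}$$

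*and, for compactly supported $\zeta=(\zeta_j)$,*

$$\sum_j\mathcal Q_j^-(\zeta_j)\le\mathcal Q(R\zeta)\le\sum_j\mathcal Q_j^+(\zeta_j).\tag{3.2}$$

*Proof.* We treat each summand of (2.2) separately, and write $\Omega=R^TR'$. By Lemma 2.4 there are three cases.

*Exponential convergence.* This case includes the barycentric summand. Diagonalise the limit by a constant $R$. A non-zero eigenvalue gives a block of type (I) with $\gamma=0$. A zero eigenvalue gives one of type (II) with $B=0$. Take $\varrho=C\tau^{-1-\delta}$.

*No resonance.* Replace $x$ by $\bar x$. The negative spectral projection $\Pi$ of $\frac14+D^2U_{\mathcal C}(\bar x)$ is a smooth function of $\bar x$. Solving Kato's equation $R'=[\Pi',\Pi]R$ makes $R^T\Pi R$ constant and $\Omega$ off-diagonal, with

$$|\Omega|+|\Omega'|\le C(|\bar x'|+|\bar x''|).$$

By Lemma 2.3 we get at most two blocks of type (I), with $\gamma=0$ and $\varrho=C(|\bar x'|+|\bar x''|+\tau^{-1-\delta})$.

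*Motion along a curve.* Replace $\frac14+D^2U_{\mathcal C}(\Gamma(u))$ by its Taylor polynomial of degree $3\ell-1$. The error is $O(\tau^{-3})$. By Rellich's theorem [Kat, Ch. II], this symmetric polynomial family has an orthonormal eigenbasis $R$ that is analytic in $u$. Each eigenvalue either vanishes identically or has the form $u^{k_j}b_j(u)$, with $b_j$ analytic and $b_j(0)\neq0$.

If $k_j<2\ell$, put $\gamma_j=k_j/(2\ell)$ and $B_j=(\tau^{1/\ell}u)^{k_j}b_j(u)$. This block has type (I), since (2.5) gives $(\log(\tau^{1/\ell}u))'=O(\tau^{-1-\delta})$. Every other eigenvalue equals $B_j\tau^{-2}+O(\tau^{-2-\delta})$ with $B_j$ constant, and gives a block of type (II). By (2.5), $\Omega=O(\tau^{-1-1/\ell})$ and $\Omega'=O(\tau^{-2-1/\ell})$. Take $\varrho=C\tau^{-1-\delta}$.

This proves (3.1). In each case the diagonal blocks of $\Omega$ vanish. Moreover, for every block of the summand,

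$$|\Omega|=O(\varrho),\qquad|\Omega'|+|\Omega|^2+\tau^{-2-\delta}=O(\varrho\,\omega_j).\tag{3.3}$$

Now $|(R\zeta)'|^2=|\zeta'|^2+2\langle\Omega\zeta,\zeta'\rangle+|\Omega\zeta|^2$. Consider two blocks with $\omega_i\ge\omega_j$. After an integration by parts, their contribution to the middle term is

$$\int4\langle\Omega_{ji}\zeta_i,\zeta_j'\rangle+2\langle\Omega_{ji}'\zeta_i,\zeta_j\rangle\,d\tau .$$

The derivative now falls on the block of lower frequency, and

$$2|\zeta_i||\zeta_j'|\le\omega_i|\zeta_i|^2+\omega_j^{-1}|\zeta_j'|^2.$$

Together with (3.3) this gives (3.2), once the constants in the $\varrho_j$ are large enough. ∎

### 3.2. The geometrical index

A *Jacobi field* is a solution of $\eta''=A\eta$. Let $\mathcal J$ be the space of Jacobi fields with $\eta=O(\sqrt\tau)$, and put

$$E(\tau)=\{(\eta'(\tau),\eta(\tau)):\eta\in\mathcal J\},\qquad L_0=\mathcal X\times\{0\}.$$

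**Lemma 3.4.** *Suppose that for large $\tau$*

$$A(\tau)\ge-\frac1{4\tau^2}-C\tau^{-2-\delta}.\tag{3.4}$$

*Then for large $\tau_1$ the following hold.*

1. *$\mathcal Q$ is positive definite on $W_0^{1,2}([\tau_1,\sigma])$ for every $\sigma>\tau_1$.*
2. *For each $w\in\mathcal X$ there is a unique $\eta_w\in\mathcal J$ with $\eta_w(\tau_1)=w$. If $w\ne0$, it has no zero in $[\tau_1,\infty)$.*
3. *As $\sigma\to\infty$, the Jacobi field $\eta_{w,\sigma}$ equal to $w$ at $\tau_1$ and to $0$ at $\sigma$ converges to $\eta_w$ in $C^1_{\rm loc}$.*

*In particular, $E(\tau)$ is Lagrangian.*

*Proof.* The function $\phi=\sqrt\tau\,(1-\tau^{-\delta/2})$ satisfies

$$\frac{\phi''}{\phi}\le-\frac1{4\tau^2}-\frac{\delta^2}4\tau^{-2-\delta/2}.$$

So $A\ge\phi''/\phi$ on a half-line $[\tau_1,\infty)$. Put $\eta=\phi\psi$ and $ds=\phi^{-2}d\tau$. The variable $s$ also ranges over a half-line, and $\mathcal Q$ becomes

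$$\int|\psi_s|^2+\langle V\psi,\psi\rangle\,ds,\qquad V=\phi^4(A-\phi''/\phi)\ge0.$$

This proves (1).

For a Jacobi field, $|\psi|^2$ is convex in $s$. Hence $|\eta_{w,\sigma}|/\phi\le|w|/\phi(\tau_1)$ on $[\tau_1,\sigma]$. These fields therefore have limit points as $\sigma\to\infty$, and all of them lie in $\mathcal J$.

For $\eta\in\mathcal J$, the function $|\psi|^2$ is convex and bounded, hence non-increasing. If it vanishes once, then $\eta\equiv0$. This proves (2) and (3).

Finally, $E(\tau)$ is a limit of the Lagrangian spaces of Jacobi fields vanishing at $\sigma$. ∎

**Definition 3.5.** Under (3.4), the *geometrical index* of $q$ is

$$\iota_{\rm geo}(q)=\sum_{\tau>\tau_0}\dim\big(E(\tau)\cap L_0\big).$$

All crossings with $L_0$ are regular and have the same sign. So this is, up to orientation, the Maslov index of the path $E$, with the initial instant not counted. If $A_\infty>0$, the stable space has dimension $N$ and lies in $E$, so the two coincide. We then recover the construction of [BHPT].

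## 4. The Index Theorem

This section computes the spectral index and identifies it with the geometrical one. Let $a_1(\tau)$ be the smallest eigenvalue of $A(\tau)$.

**Theorem 4.1 (Index Theorem).** *Let $q$ be a tame a.s.*

1. *As $\tau\to\infty$,*
$$\iota(\tau)=\int^\tau\Phi\Big(A(\sigma)+\frac1{4\sigma^2}\Big)\,d\sigma+O(1).\tag{4.1}$$
2. *The limit $\mathfrak a=\lim\tau^2a_1(\tau)$ exists in $[-\infty,+\infty]$, and $\iota_{\rm spec}(q)<\infty$ if and only if $\mathfrak a\ge-\frac14$.*
3. *If $\iota_{\rm spec}(q)<\infty$, then (3.4) holds and $\iota_{\rm spec}(q)=\iota_{\rm geo}(q)$.*

*For an arbitrary a.s., (4.1) holds with error $O(\tau^{2/3})$.*

**Corollary 4.2.** *Suppose that each cluster has a limit of corank zero or satisfies Definition 1.2(c). Then $\iota(\tau)=\Phi(A_\infty)\,\tau+O(1)$. The index is finite if and only if*

$$\mu_1\ge-\frac{(2-\alpha)^2}{8}\,U_{\mathcal C}(s_{\mathcal C})\quad\text{for every cluster},$$

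*and it then equals $\iota_{\rm geo}(q)$. This applies whenever all clusters have at most three bodies.*

*Proof.* By Lemma 2.4, $A\simeq A_\infty$. The integrand in (4.1) is then $\Phi(A_\infty)+O(\sigma^{-2})$. Now use (2.4), and Lemma 2.1 for the last assertion. ∎

We begin the proof of the theorem with the equality of the two indices.

**Proposition 4.3.** *If (3.4) holds, then $\iota_{\rm spec}(q)=\iota_{\rm geo}(q)<\infty$.*

*Proof.* With the notation of Lemma 3.4, put $S_\sigma(w)=-\langle\eta_{w,\sigma}'(\tau_1),w\rangle$. This is the minimum of $\mathcal Q$ over paths on $[\tau_1,\sigma]$ from $w$ to $0$. So it decreases in $\sigma$, and its limit is $S(w)=-\langle\eta_w'(\tau_1),w\rangle$.

The space $W_0^{1,2}([\tau_0,\sigma])$ is the $\mathcal Q$-orthogonal sum of $W_0^{1,2}([\tau_1,\sigma])$ and the space of paths that are Jacobi fields on $[\tau_1,\sigma]$. The form is positive on the first summand. Hence $\iota(\sigma)$ is the index of

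$$\int_{\tau_0}^{\tau_1}|\eta'|^2+\langle A\eta,\eta\rangle\,d\tau+S_\sigma(\eta(\tau_1)),\qquad\eta(\tau_0)=0 .$$

Since $S_\sigma\downarrow S$, for large $\sigma$ this equals the index of the same form with $S$ in place of $S_\sigma$.

The Jacobi fields satisfying the natural boundary condition of the latter form at $\tau_1$ are exactly those in $\mathcal J$. By Morse's focal point theorem, fact (F3) of Appendix A, its index is the finite sum $\sum_{\tau_0<\tau<\tau_1}\dim(E(\tau)\cap L_0)$. By Lemma 3.4(2) there are no later crossings. ∎

*Proof of Theorem 4.1.* By (3.2) and Lemma A.1,

$$\iota(\tau)=\sum_j\int^\tau\Phi\Big(\omega_j^2B_j+\frac1{4\sigma^2}\Big)\,d\sigma+O(1).$$

Weyl's inequality for eigenvalues gives

$$|\Phi(B)-\Phi(\tilde B)|\le N\|B-\tilde B\|^{1/2}.\tag{4.2}$$

So the remainder in (3.1) changes the integrand by $O(\sigma^{-1-\delta/2})$. This proves (1).

By (3.1),

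$$\tau^2a_1=\min_j\tau^{2-2\gamma_j}\lambda_{\min}(B_j)+O(\tau^{-\delta}).$$

Each term in the minimum is constant or tends to $\pm\infty$, so $\mathfrak a$ exists. If $\mathfrak a\ge-\frac14$, the same identity gives (3.4), and Proposition 4.3 applies. If $\mathfrak a<-\frac14$, the integrand in (4.1) is eventually at least $1/(C\sigma)$, and the index is infinite. This proves (2) and (3).

For an arbitrary a.s. we use the freezing argument of [HPW2, Theorem B] with longer windows. Divide $[\tau_0,\tau]$ into $M=\lceil\tau^{2/3}\rceil$ intervals of equal length $l=O(\tau^{1/3})$. Let $v_i$ be the oscillation of $A$ on the $i$-th interval. By (2.2) and Lemma 2.3, $\sum v_i\le C$.

A constant matrix $B$ has Dirichlet index $l\,\Phi(B)+O(1)$ on such an interval. By (4.2) and facts (F1), (F2) of Appendix A,

$$\Big|\iota(\tau)-\int_{\tau_0}^\tau\Phi(A)\Big|\le C\Big(M+l\sum_i\sqrt{v_i}\Big)\le C\big(M+l\sqrt M\big)=O(\tau^{2/3}).$$

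The term $1/(4\sigma^2)$ changes the integral by $O(\log\tau)$. ∎

Without tameness we can still give a first-order test at the threshold. Let now $x=(x_{\mathcal C})$, and let $W$ be the sum of the functions in (2.3) over all clusters.

We use the slow decay theorem of Choi and Hung [CH] in its ODE form. It concerns a solution of $\bar x''+\epsilon\kappa\bar x'=\nabla W(\bar x)$, with $W$ analytic and $\kappa\neq0$, that tends to a rest point $x_0$ but not exponentially. It states that $\tau^\nu(\bar x-x_0)\to v$ for some rational $\nu\in(0,1]$ and some non-zero $v\in\ker D^2W(x_0)$. By Lemma 2.2 this applies to every a.s. that is not tame.

**Proposition 4.4.** *Let $A_\infty\ge0$ and $\tau^\nu(x-x_0)\to v$, with $\nu\in(0,1]$. Let $\mathcal B$ be the restriction of $D^3W(x_0)[v,\cdot,\cdot]$ to $\ker A_\infty$. Then*

$$\iota(\tau)=\frac{\Phi(\mathcal B)+o(1)}{1-\nu/2}\,\tau^{1-\nu/2}.$$

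*The index is infinite if $\mathcal B$ has a negative eigenvalue, and finite if $\mathcal B>0$.*

*Proof.* Split $\mathcal X=\ker A_\infty\oplus(\ker A_\infty)^\perp$. The off-diagonal part of $A$ is $O(\tau^{-\nu})$. It can be absorbed at a cost $O(\tau^{-2\nu})$ on the kernel. So for every $a>0$ and all large $\tau$,

$$\tau^{-\nu}(\mathcal B-a)\oplus\tfrac12A_\infty\le A\le\tau^{-\nu}(\mathcal B+a)\oplus2A_\infty .$$

Diagonalise both bounds, apply Lemma A.1, and let $a\to0$. If $\mathcal B>0$, the lower bound is positive for small $a$. ∎

## 5. Infinite index at the threshold

This section shows that the hypothesis of Corollary 4.2 cannot be dropped, even for the Newtonian potential. By Lemma 2.1, four is the smallest possible number of bodies.

**Theorem 5.1.** *Let $\alpha=1$ and $n=4$. For each $d\ge2$ there are positive masses, a central configuration $s_0$ of corank one with $\mu_1=-U(s_0)/8$, and an a.s. with limit $s_0$ such that*

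$$\iota(\tau)=a\sqrt\tau+O(1),\qquad a>0 .$$

*The solution ends in a total collision if $d=2$, and is completely parabolic if $d\ge3$. In both cases the zero-energy homothetic motion with the same limit has index zero.*

We find $s_0$ on a fold of the family of concave kites. Mass formulas for kites and the occurrence of folds are known [EC, LX, SXY]. We prove directly the properties we need.

### 5.1. Kites and their Hessians

Up to translation, place masses $1,1,m_3,m_4$ at $(b,-c)$, $(-b,-c)$, $(0,\rho)$, $(0,0)$, with $b^2+c^2=1$. The following notation is local to this section:

$$r^2=1+2c\rho+\rho^2,\quad P=(2b)^{-3},\quad Q=r^{-3},\quad S=\rho^{-3},\quad\theta=c/\rho,\quad g=1+c\rho,$$

$$Y=2c(1-P),\quad Z=\rho(S-Q),\quad h=2(c+\rho)(P-Q),\quad\Lambda=2P+m_3Q+m_4 .$$

In the linear coordinates $(b,c,\rho)$ on the space of kites, the acceleration is $-\Lambda(b,c,\rho)+(0,F_1,F_2-F_1)$, where

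$$F_1=m_3Z-Y,\qquad F_2=h-m_4(\rho^{-2}-\rho).$$

The kite is central when $F_1=F_2=0$. In that case put $H=D^2U+\Lambda=3K+\Lambda-L$. For the rescaled configuration $x_0$ with $\nabla W(x_0)=0$,

$$D^2W(x_0)=\frac2{9\Lambda}H,\qquad A_\infty=\frac2{9\Lambda}\Big(H+\frac\Lambda8\Big).$$

The operator $H$ splits into three parts.

*Planar variations preserving the symmetry.* Modulo the radial eigenvector, $H$ sends $(\delta c,\delta\rho)$ to $(b^2\delta F_1,\ \delta F_2-g\,\delta F_1)$. So the two non-radial eigenvalues have

$$\text{product }\ b^2\,\frac{\partial(F_1,F_2)}{\partial(c,\rho)},\qquad\text{sum }\ b^2F_{1,c}+F_{2,\rho}-gF_{1,\rho}.\tag{5.1}$$

*Planar variations that are odd under the symmetry.* Modulo the rotation, we use the first variations of $r_{13}^2/2$ and $r_{14}^2/2$ as coordinates. Using $F_1=F_2=0$, the matrix of $H=3K+(\Lambda-L)$ is

$$(a_{ij})=3\begin{pmatrix}m_3Q+2b^2r^{-5}&m_4g\\ m_3gr^{-5}&m_4+2b^2\end{pmatrix}+\begin{pmatrix}-2\theta(P-Q)&m_4(S-1)\\ m_3(S-Q)&-2(1+\theta)(1-P)\end{pmatrix}.$$

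As a check, at $c=\frac12$, $\rho=1$, $m_3=1$ both determinants vanish exactly at Palmore's degenerate mass $m_4=(81+64\sqrt3)/249$.

*Variations normal to the plane.* In each normal direction $H=\Lambda-L$. There $L$ has the double eigenvalue $\Lambda$ and the trace $\sum_{i<j}(m_i+m_j)r_{ij}^{-3}$. So the eigenvalues of $H$ are $0,0,-k$, where the zeros come from rotations and

$$k=2(1-P)+2\theta(1-Q).$$

### 5.2. A curve of folds

We work in the rectangle $\frac35\le c\le\frac23$, $0.97\le\rho\le1$, with $m_4\ge5$. There $3.1049\le r^2\le\frac{10}3$, and evaluating monotone functions at the endpoints gives

$$0.164<Q<0.183,\qquad0.049<r^{-5}<0.059,\qquad r^{-7}<0.019,\qquad1\le S<1.096,$$

$$0.244<P<0.302,\qquad0.686<P_c<1.087,\qquad P_{cc}>4.36 .$$

Since $Q_c=-3\rho r^{-5}$ and $Q_\rho=-3(c+\rho)r^{-5}$, it follows that

$$0<h<0.46,\qquad0<h_c<4.49,\qquad h_\rho>0.8,$$

$$0.817<Z<0.904,\qquad0<Z_c<0.177,\qquad-2S<Z_\rho<0 .$$

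Thus $F_2(c,0.97)<0<F_2(c,1)$ and $F_{2,\rho}>3m_4+0.8$. For fixed $m_4$ we obtain an analytic curve of central configurations, given by $\rho=\rho(c)$ and $m_3=Y/Z$. In Lemmas 5.2 and 5.3 a prime denotes $d/dc$ along this curve. We have

$$0<-\rho'<\frac{h_c}{3m_4+0.8}<0.3,\qquad0<(r^2)'<2,\qquad-0.177<Q'<0 .\tag{5.2}$$

**Lemma 5.2.** *For each $m_4\ge5$ the function $m_3(c)$ has exactly one critical point $c_*\in(\frac35,\frac23)$. It satisfies $m_3''(c_*)<0$ and depends continuously on $m_4$. At $c_*$, one eigenvalue of $H$ on symmetric variations vanishes and has positive derivative, and the other two are positive.*

*Proof.* We have $Y''=-4P_c-2cP_{cc}<-7.9$. Concavity, the endpoint values and $Y'(\frac35)<0.688$ give $0.907<Y<0.953$. Hence $1<m_3<1.17$.

Let $\partial^2$ be the second derivative along the straight line with direction $(1,\rho')$. Since $\partial^2r^2=4\rho'+2\rho'^2>-1.2$,

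$$\partial^2Q<15(0.019)+1.8(0.059)<0.4 .$$

Therefore $\partial^2h>2(c+\rho)(P_{cc}-0.4)>12$, whereas $m_4\,\partial^2\rho^{-2}=6m_4\rho^{-4}\rho'^2<3.1$. So $\partial^2F_2>0$, and hence $\rho''<0$. It follows that

$$Z''=\partial^2Z+Z_\rho\rho''>-2\rho'Q'-\rho\,\partial^2Q>-1 .$$

At any critical point of $m_3$ we get $Zm_3''=Y''-m_3Z''<0$.

At $c=\frac23$ we have $Y'<0<Z'$, so $m_3'<0$. At $c=\frac35$ we have $h_c<2.93$, so $-\rho'<0.186$ and

$$\frac{Z'}Z<\frac{0.177+2.192\cdot0.186}{0.817}<0.72<0.758<\frac{Y'}Y .$$

Thus $m_3'>0$ there. This gives the existence and uniqueness of $c_*$. Continuity follows from the implicit function theorem.

The product in (5.1) equals $-b^2F_{2,\rho}Z\,m_3'$. The sum is positive, since $F_{1,c}>-0.69$, $F_{1,\rho}<0$ and $F_{2,\rho}>15$. This proves the last assertion. ∎

### 5.3. Reaching the threshold

**Lemma 5.3.** *The kite at $c_*$ has corank one. For each $d\ge2$ there is a value $m_4>5$ for which $H+\Lambda/8$ is non-negative and singular at $c_*$. Its vanishing eigenvalues have negative derivative if $d=2$, and positive derivative if $d\ge3$.*

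*Proof.* The bounds above, with $m_3(S-Q)=Y/\rho$, give

$$0<a_{11}<0.8,\qquad0<a_{22}<3m_4+1.61,\qquad a_{12}>4.74\,m_4,\qquad a_{21}>1.13,$$

and $m_4<\Lambda<m_4+0.82$. In particular $\det(a_{ij})<0$. Since also $k>0$, Lemma 5.2 shows that the corank is one.

*The case $d=2$.* Put

$$\chi=(a_{11}+\Lambda/8)(a_{22}+\Lambda/8)-a_{12}a_{21}.$$

For $m_4=5$ we have $\chi<1.53\cdot17.34-23.7\cdot1.13<0$. For large $m_4$ we have $\chi\ge m_4^2/64-O(m_4)>0$. Choose $m_4$ with $\chi(c_*)=0$. The matrix $(a_{ij})+\Lambda/8$ has positive trace, so $H+\Lambda/8\ge0$, with a one-dimensional kernel.

It suffices to show that $\chi'(c_*)<0$. At $c_*$ we have $m_3'=0$, $\theta'>0$, $S'>0$, $g'>0.77$ and $\Lambda'<2P_c$. With (5.2), this gives

$$(a_{11}+\Lambda/8)'<(\tfrac14-2\theta)P_c<0,\qquad(a_{22}+\Lambda/8)'<-12c+(\tfrac94+2\theta)P_c<0 .$$

Next, $(\log a_{12})'>2.31/5.096>0.45$. The quantity $a_{21}/m_3$ exceeds $1$, and its derivative exceeds $3g'r^{-5}-15gr^{-7}>-0.37$. So $(a_{12}a_{21})'>0$, and therefore $\chi'<0$.

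*The case $d\ge3$.* Let $m_4\ge19$. Then $F_2(c,0.99)<0$, so $\rho>0.99$. By (5.2), $y:=-\rho'<0.078$. For $c\ge0.638$ we also have $Q<0.172$ and $3r^{-5}<0.1584$.

At $c=0.638$ we have $P<0.274$ and $0.8836<P_c<0.884$. Hence $h_c<3.64$, $y<0.063$, and

$$\frac{Z'}Z<\frac{0.159+2.062\cdot0.063}{0.828}<0.349<0.350<\frac{Y'}Y .$$

So $c_*>0.638$.

On $[0.638,\frac23]$ we have $k>2(1-P)+1.656\,c>2.5$, by concavity and evaluation at the endpoints. Thus $G=k-\Lambda/8$ is positive at $c_*$ for $m_4=19$, and negative for large $m_4$. Choose $m_4$ with $G(c_*)=0$.

Since $L\le\Lambda+k$, we get $H+\Lambda/8\ge3K\ge0$. A planar null vector would satisfy $K[\xi]=0$, so it would be a rotation, and $H+\Lambda/8$ is positive on rotations. Hence the vanishing eigenvalues are the $d-2$ copies of $-G$. Finally, at $c_*$,

$$\begin{aligned}G'&=-\tfrac94P_c+2(1-Q)\theta'-(2\theta+m_3/8)\,Q'\\&<-1.988+1.672\,(1.0102+0.6803\,y)+1.5\cdot0.1584\,(1-1.6\,y)\\&<-0.061+0.76\,y<0 .\qquad∎\end{aligned}$$

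*Proof of Theorem 5.1.* Take the masses and the kite given by Lemma 5.3. Rescale each kite on the curve so that $\nabla W=0$, and let $x_0$ and $v$ be the value and the derivative of this curve at $c_*$.

The masses are stationary at $c_*$. Hence $v\in\ker D^2W(x_0)$, and the derivative of the Hessian along the curve is $D^3W(x_0)[v]$. By first-order perturbation theory, Lemma 5.2 gives $D^3W[v,v,v]>0$. In the same way, Lemma 5.3 shows that $D^3W[v,\cdot,\cdot]$ is negative definite on $\ker A_\infty$ if $d=2$, and positive definite if $d\ge3$. Choose $\epsilon=-1$ in the first case and $\epsilon=1$ in the second.

The space of kites is invariant under (2.3) with $f=0$. In it, the rest point $x_0$ has a one-dimensional centre manifold, on which $x=x_0+uv+O(u^2)$ and

$$\epsilon\kappa|v|^2\,\frac{du}{d\tau}=\tfrac12D^3W[v,v,v]\,u^2+O(u^3).$$

This equation has a solution $u=-\epsilon c_0/\tau+O(\tau^{-2}\log\tau)$ with $c_0>0$. After a shift of $\tau$ it is defined for $\tau\ge0$. Then $q=\beta^{2/3}x$ solves Newton's equations. It has a total collision at $T=1$ if $\epsilon=-1$, and is completely parabolic if $\epsilon=1$.

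By the choice of $\epsilon$, the eigenvalues of $A(\tau)$ that tend to zero have the form $-c_j/\tau+O(\tau^{-2}\log\tau)$ with $c_j>0$. The others have positive limits. The solution is tame, so (4.1) gives

$$\iota(\tau)=\frac2\pi\sum_j\sqrt{c_j\tau}+O(1).$$

For the homothetic motion $\beta^{2/3}x_0$ we have $A\equiv A_\infty\ge0$, so its index is zero. ∎

## Appendix A. Counting conjugate points

We use three classical facts about Sturm–Liouville forms with positive leading coefficient [Mor].

- **(F1)** The index is additive under direct sums, and does not increase when the form increases.
- **(F2)** Requiring variations to vanish at an interior point lowers the index by at most the dimension of the system. In particular, moving the left endpoint changes the truncated index by $O(1)$.
- **(F3)** The Dirichlet index is the number of interior conjugate points, counted with multiplicity. If one end is free and carries a quadratic boundary term, the index is the number of interior zeros, with multiplicity, of the Jacobi fields satisfying the natural boundary condition at that end.

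**Lemma A.1.** *For a block, both comparison forms have Dirichlet index*

$$\int^\tau\Phi\Big(\omega^2B+\frac1{4\sigma^2}\Big)\,d\sigma+O(1)$$

*on $[\tau_1,\tau]$, where $\tau_1$ is large and fixed.*

*Proof.* Put $ds=\omega\,d\tau$, $\zeta=\omega^{-1/2}\psi$ and $k=\frac\gamma2\tau^{\gamma-1}$. Then

$$\mathcal Q^\pm=\int|\psi_s|^2+\langle(B+k^2-k_s)\psi,\psi\rangle\pm\frac\varrho\omega\big(|\psi_s+k\psi|^2+|\psi|^2\big)\,ds .$$

For type (I), $k$ is a multiple of $1/s$, and we set $\hat B=B$. For type (II), $k=\frac12$, and we set $\hat B=B+\frac14$. Both comparison forms lie between the two forms

$$\int(1\pm\varepsilon)|\psi_s|^2+\langle(\hat B\pm\varepsilon)\psi,\psi\rangle\,ds,\tag{A.1}$$

for a continuous, integrable function $\varepsilon(s)\ge0$ tending to zero. For type (II), $\varepsilon$ decays exponentially.

The integral in the statement equals $\int\Phi(\hat B)\,ds+O(1)$. For type (II) this is an identity. For type (I), the term $1/(4\sigma^2)$ changes the integrand by $O(\sigma^{\gamma-2})$, which is integrable. So it suffices to show that the forms (A.1) have index $\int\Phi(\hat B)\,ds+O(1)$.

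If $\hat B(\infty)>0$, they are positive on a late half-line. If $\hat B=0$, the same follows from Hardy's inequality.

Suppose $\hat B(\infty)<0$, and put $\Theta=(-\hat B)^{1/2}$. Let $\Psi$ be the matrix Jacobi field of (A.1) that vanishes at the left endpoint and has derivative $I$ there. Define

$$X=\Theta^{1/2}\Psi,\qquad Y=(1\pm\varepsilon)\,\Theta^{-1/2}\Psi_s,\qquad Z=Y+iX .$$

The matrix $X^TY$ is symmetric, so $Z$ is invertible and $V=Z\bar Z^{-1}$ is unitary. Since $\Theta_s$ and $\varepsilon$ are integrable,

$$Z_s=i\Theta Z+E_1Z+E_2\bar Z$$

with integrable matrices $E_1,E_2$. Taking the trace of $Z_sZ^{-1}$ gives

$$\arg\det V=2\int\operatorname{tr}\Theta\,ds+O(1).$$

The conjugate points are the instants at which $V$ has the eigenvalue $1$, with the same multiplicity. Eigenvalues cross $1$ only anticlockwise, because for $0\neq w\in\ker X$ the crossing form is

$$\langle X_sw,Yw\rangle=(1\pm\varepsilon)|\Psi_sw|^2>0.$$

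The number of conjugate points is therefore $\frac1{2\pi}\arg\det V+O(1)=\int\Phi(\hat B)\,ds+O(1)$, and (F3) completes the proof. ∎
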